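\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thrm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem*{msc}{Mathematics Subject Classification (2020)}
\numberwithin{equation}{section}

\def\E{\mathbb E}
\def\P{\mathbb P}
\def\C{\mathbb C}
\def\sL{\mathscr L}
\def\w{\mathbf w}
\def\z{\mathbf z}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\R{\mathbf R}
\def\s{\sigma}

\title{Zero-density estimates for Epstein zeta functions:\\ sharper error terms and short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We count the zeros of the Epstein zeta function of a positive definite binary quadratic form, of fundamental discriminant and class number greater than $1$, in the region $\s_1<\Re s\le\s_2$, $T\le\Im s\le 2T$. For all $1/2<\s_1<\s_2$ we show that the error term in the asymptotic formula is $O(T(\log T)^{-\max(\s_1,\,2\s_1-1)})$, apart from a power of $\log\log T$. This improves results of Gonek and Lee and of Lamzouri. We also prove the formula in intervals $[T,T+H]$. The length $H$ may be as small as $T^{2-2\s_1+\epsilon}$ if $\s_1\le1$, and may tend to infinity arbitrarily slowly if $\s_1>1$.
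\end{abstract}

\begin{msc}
11M26, 11M41.
\end{msc}

\section{Introduction and statement of results}

Let $Q$ be a positive definite binary quadratic form with integer coefficients and discriminant $D$. Throughout, $D$ is the discriminant of the field $\mathbb Q(\sqrt D)$, as the decomposition \eqref{decomp} below requires, and $h(D)$ is the class number. The Epstein zeta function
$$
E(s)=E(s,Q)=\sum_{(m,n)\ne(0,0)}Q(m,n)^{-s}\qquad(\Re s>1)
$$
extends holomorphically to $\C\setminus\{1\}$. Let $N_E(\s_1,\s_2;T,H)$ count, with multiplicity, its zeros $\beta+i\gamma$ with $\s_1<\beta\le\s_2$ and $T\le\gamma\le T+H$. When $H=T$ we write $N_E(\s_1,\s_2;T)$.

If $h(D)>1$, there are many zeros off the critical line. Davenport and Heilbronn \cite{DH} found infinitely many in $\Re s>1$, and Voronin \cite{V} showed that $N_E(\s_1,\s_2;T)\gg T$ for $1/2<\s_1<\s_2<1$. Lee \cite{Le1} obtained an asymptotic formula, which Gonek and Lee \cite{GL} made quantitative.

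\begin{thmA}[Gonek and Lee]
Let $h(D)>1$ and $1/2<\s_1<\s_2$. Then, for some $b>0$,
$$
N_E(\s_1,\s_2;T)=cT+O\big(T\exp(-b\sqrt{\log\log T})\big).
$$
The constant $c=c(\s_1,\s_2,Q)$ is nonnegative, and it is positive when $\s_1\le1$.
\end{thmA}

For $h(D)=2$ or $3$ and strips inside the critical strip, Lee \cite{Le2} reduced the error to $O(T(\log T)^{-\s_1/2}\log\log T)$. Lamzouri \cite{La} saved a power of $\log T$ for every class number.

\begin{thmB}[Lamzouri]
Let $h(D)>1$ and $1/2<\s_1<\s_2<1$, and let $J_0$ be the number of characters of the class group up to complex conjugation. Then
$$
N_E(\s_1,\s_2;T)=cT+O\big(T(\log T)^{-\s_1/(4J_0+2)+o(1)}\big).
$$
\end{thmB}

We obtain a larger exponent, independent of the class number, and we allow short intervals. Put
$$
U_\s(H)=\begin{cases}
(\log H)^{\s}(\log\log H)^{\s-1/2}&\text{if }1/2<\s\le1,\\
(\log H)^{2\s-1}(\log\log H)^{2-2\s}&\text{if }\s>1.
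\end{cases}
$$

\begin{thrm}\label{main}
Let $h(D)>1$, fix $1/2<\s_1<\s_2$ and $\epsilon>0$, and let $H\le T$ be sufficiently large. Suppose that one of the following holds:
\begin{itemize}
\item[\rm(i)] $\s_1>1$;
\item[\rm(ii)] $\s_1\le1$ and $H\ge T^{2-2\s_1+\epsilon}$;
\item[\rm(iii)] $\s_1\le1$, the $L$-functions of the class group characters have no zeros in $\Re s>\theta$ for some fixed $\theta\in[1/2,\s_1)$, and $H\ge(\log T)^{2(1-\s_1)/(\s_1-\theta)+\epsilon}$.
\end{itemize}
Then, with $c$ as in Theorem A,
$$
N_E(\s_1,\s_2;T,H)=cH+O\big(H/U_{\s_1}(H)\big).
$$
\end{thrm}

The case $H=T$ is unconditional for every $\s_1>1/2$. For $\s_1>1$ it reads
$$
N_E(\s_1,\s_2;T)=cT+O\bigg(\frac{T(\log\log T)^{2\s_1-2}}{(\log T)^{2\s_1-1}}\bigg).
$$
In this range $c>0$ whenever the open strip contains a zero, by almost periodicity and Rouch\'e's theorem, and such strips exist by \cite{DH}. In (iii) the generalized Riemann hypothesis would give $\theta=1/2$. A recent preprint of Liu \cite{Li}, extending \cite{O}, asserts that $\theta=7/8$ is admissible. Our proofs do not use these preprints.

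As in the earlier work, we start from the decomposition
\begin{equation}\label{decomp}
E(s)=\sum_{j=1}^Jc_jL_j(s),\qquad L_j(s)=L(s,\chi_j);
\end{equation}
see \cite[\S1]{GL}. The $\chi_j$ are characters of the class group, no two of them equal or conjugate. We discard vanishing terms, so that every $c_j\ne0$. The letter $q$ always denotes a prime power $p^\nu$, and $\nu=\nu(q)$ is its exponent. For $\Re s>1$ we have $\log L_j(s)=\sum_qa_j(q)q^{-s}$ with $|a_j(q)|\le2/\nu$. If $p$ splits and $\mathfrak p\mid p$, then $a_j(p)=2\Re\chi_j(\mathfrak p)$.

For a large constant $B$, let
$$
Y=(\log H)^B,\qquad R_j(s)=\sum_{q\le Y}\frac{a_j(q)}{q^s},\qquad \R=(R_1,\dots,R_J).
$$
Fix $\s>1/2$. Let $\Psi_{T,H}$ be the distribution in $\C^{2J}$ of $(\R(\s+it),\R'(\s+it))$ for $t$ uniform in $[T,T+H]$. Let the $X(p)$ be independent and uniform on the unit circle, put $X(p^\nu)=X(p)^\nu$, and let $\Psi$ be the distribution of
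$$
\bigg(\Big(\sum_q\frac{a_j(q)X(q)}{q^\s}\Big)_{j\le J},\
\Big(-\sum_q\frac{a_j(q)X(q)\log q}{q^\s}\Big)_{j\le J}\bigg).
$$
These series converge almost surely and in mean square. For a measure $\mu$ on $\C^{2J}$ write
$$
\widehat\mu(\w,\w')=\int\exp\Big(i\Re\sum_{j\le J}\big(\overline{w_j}z_j+\overline{w_j'}z_j'\big)\Big)\,d\mu(\z,\z').
$$
Theorem \ref{main} rests on the following comparison.

\begin{thrm}\label{char}
Fix $\s>1/2$ and $A>0$, and let $B\ge4$ be sufficiently large in terms of them. There is a constant $b>0$ such that
$$
\widehat\Psi_{T,H}(\w,\w')=\widehat\Psi(\w,\w')+O\big((\log H)^{-A}\big)
$$
for all real $T$, all large $H$, $|\w|\le bU_\s(H)$ and $|\w'|\le(\log H)^{1/4}$.
\end{thrm}

Lamzouri, Lester and Radziwi\l\l\ \cite{LLR} proved such a comparison for $\log\zeta$ by the method of moments, for frequencies up to a multiple of $(\log T)^\s$ when $\s<1$. Its analogue for the $L_j$ underlies Theorems A and B. To reach higher frequencies we multiply $m$ random translates of the integrand and use the pigeonhole principle to cancel the small primes, after which moments apply. The use of a high power comes from Vinogradov's method (see \cite[Ch.~6]{T}), and Konyagin \cite{K} used a related pigeonhole argument for Gauss sums. We then count zeros by the variation of $\arg E$ on a single line. This avoids the square root that is lost in \cite{GL,La,LLR} by differencing Littlewood's lemma. The study of the mean motion of the argument, and of a function together with its derivative, goes back at least to Borchsenius and Jessen \cite{BJ}.

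One would like to save a power of $T$, and we have not been able to do so. With $m$ translates the method reaches frequencies of about $(\log H)^\s m^{\s-1}$, and it needs $m<\log H$. This is why the exponent changes at $\s=1$ and stops at $2\s-1$.

We write $C$ and $\kappa$ for positive constants that may change from line to line. Constants may depend on $Q,\s,\epsilon,\theta,A$ and $B$, but not on $T$ or $H$. We always take $H$ large, and put
$$
\lambda=\log H,\qquad \sL=\log\log H,\qquad K=\Big\lfloor\frac{\log H}{4\log Y}\Big\rfloor\asymp\frac\lambda\sL .
$$

\section{Basic lemmas}

For a complex sequence $v=(v_q)$ define
$$
\|v\|^2=\sum_q\nu(q)^2|v_q|^2,\qquad \xi_v(t)=\Re\sum_qv_qq^{-it},\qquad \xi_v(X)=\Re\sum_qv_qX(q).
$$

\begin{lemma}\label{model}
Let $\|v\|<\infty$. For $x>0$ and integers $k\ge1$,
\begin{equation}\label{moments}
\E\,\xi_v(X)^{2k}\le(2k)!\,x^{-2k}e^{x^2\|v\|^2}\qquad\text{and}\qquad \E\,\xi_v(X)^{2k}\le(4ek\|v\|^2)^k.
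\end{equation}
If $\mathcal P$ is a set of primes with $\sum_\nu|v_{p^\nu}|\le1$ for every $p\in\mathcal P$, then
\begin{equation}\label{decay}
\big|\E\,e^{i\xi_v(X)}\big|\le\exp\Big(-\frac18\sum_{p\in\mathcal P}|v_p|^2\Big).
\end{equation}
\end{lemma}

\begin{proof}
The variables $\zeta_p=\Re\sum_\nu v_{p^\nu}X(p)^\nu$ are independent with mean zero, and $\zeta_p^2\le\frac{\pi^2}6\sum_\nu\nu^2|v_{p^\nu}|^2$. Hoeffding's lemma therefore gives $\E\cosh(x\xi_v(X))\le e^{x^2\|v\|^2}$. This proves the first bound in \eqref{moments}, and the second follows on taking $x^2=k/\|v\|^2$.

For $p\in\mathcal P$ let $\zeta_p'$ be an independent copy of $\zeta_p$. Since $\cos y\le1-y^2/4$ for $|y|\le2$,
$$
|\E\,e^{i\zeta_p}|^2=\E\cos(\zeta_p-\zeta_p')\le1-\tfrac12\E\,\zeta_p^2\le1-\tfrac14|v_p|^2.
$$
Multiplying over $p$ gives \eqref{decay}.
\end{proof}

Fix an even Schwartz probability density $\omega$ on $\mathbb R$ with $\int\omega(x)e^{ixy}dx=0$ for $|y|\ge1$. Let $\tau$ be a random variable such that $\tau/\sqrt H$ has density $\omega$. For $v$ supported on $q\le Y$, put
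$$
\phi(v)=\E\,e^{i\xi_v(\tau)}.
$$
The next lemma is a smoothed form of the moment comparison in \cite{GL,LLR}.

\begin{lemma}\label{match}
The expectation of a polynomial of degree at most $2K$ in the $q^{-i\tau}$, $q\le Y$, and their conjugates is unchanged when each $q^{-i\tau}$ is replaced by $X(q)$. If $v$ is supported on $q\le Y$ and $\|v\|^2\le K/8$, then
$$
\big|\phi(v)-\E\,e^{i\xi_v(X)}\big|\le2e^{-K}.
$$
\end{lemma}

\begin{proof}
Each monomial is $(m/n)^{i\tau}$ with integers $m,n\le Y^{2K}\le\sqrt H$. If $m\ne n$, then $|\log(m/n)|\ge H^{-1/2}$, so the expectation vanishes, as it does in the model. For the second assertion, expand both exponentials to degree $2K-1$. The two Taylor polynomials have the same expectation. Each remainder has mean modulus at most $\E\,\xi_v(X)^{2K}/(2K)!$, which is at most $e^{-K}$ by \eqref{moments} with $x=e$.
\end{proof}

\begin{lemma}\label{density}
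For $\w\in\C^J$ and $P\ge P_0(Q)$, there are $\gg P/\log P$ primes $p\in(P,2P]$ with $|\sum_j\overline{w_j}a_j(p)|\gg|\w|$. For every fixed $M$ we have $\widehat\Psi(\w,\w')\ll(1+|\w|+|\w'|)^{-M}$, and $\Psi$ has a density that is $O((1+|\x|)^{-M})$ at $\x\in\C^{2J}$.
\end{lemma}

\begin{proof}
For an ideal class $\mathcal C$ let $\ell_{\mathcal C}(\w)=2\sum_j\overline{w_j}\,\Re\chi_j(\mathcal C)$. The functions $\Re\chi_j$ on the class group are nonzero and mutually orthogonal, so $\max_{\mathcal C}|\ell_{\mathcal C}(\w)|\gg|\w|$. Each class contains asymptotically $x/(h(D)\log x)$ prime ideals of norm at most $x$ that lie over split primes \cite[Lemma 2.6]{Le1}. The first assertion follows.

We have $\widehat\Psi(\w,\w')=\E\,e^{i\xi_v(X)}$, where
\begin{equation}\label{vq}
v_q=q^{-\s}\sum_{j\le J}\big(\overline{w_j}-\overline{w_j'}\log q\big)a_j(q).
\end{equation}
Let $u=|\w|+|\w'|$ be large and $P=(u\log^2u)^{1/\s}$. Choose $\mathcal C$ with $|\ell_{\mathcal C}(\w)|+|\ell_{\mathcal C}(\w')|\gg u$. If $|\ell_{\mathcal C}(\w)-\ell_{\mathcal C}(\w')\log x|\le\Delta$ at a point of $[P,2P]$ and also at a point of $[4P,8P]$, then $u\ll\Delta\log P$. Hence this expression is $\gg u/\log P$ throughout one of the two intervals. On both intervals $\sum_\nu|v_{p^\nu}|\ll1/\log u$. Thus \eqref{decay} gives $|\widehat\Psi(\w,\w')|\le\exp(-\kappa u^{1/\s}(\log u)^{-7})$.

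By Fourier inversion, $\Psi$ has a bounded Lipschitz density. If its value at $\x$ is $y$, then the unit ball about $\x$ has mass $\gg y^{4J+1}$. All moments of $\Psi$ are finite by \eqref{moments}, so this mass decays faster than any power of $|\x|$.
\end{proof}

\section{Lemmas on mean values of $L$-functions}\label{sec:L}

In this section $H\le T$, and one of (i), (ii), (iii) holds with $\s$ in place of $\s_1$. Let $I^*=[T-H/2,T+2H]$. We use the mean value theorem of Montgomery and Vaughan \cite{MV1}: for any interval $I$,
\begin{equation}\label{mv}
\int_I\Big|\sum_nb_nn^{-it}\Big|^2dt\ll\sum_n|b_n|^2(|I|+n).
\end{equation}

\begin{lemma}\label{meansq}
Let $f(s)=\sum_n b_nn^{-s}$ be $L_j(s)$ in case {\rm(ii)}, and $\log L_j(s)$ in cases {\rm(i)} and {\rm(iii)}. Put $f_x(s)=\sum_{n\le x}b_nn^{-s}$. There is a constant $0<\eta<(2\s-1)/8$, independent of $B$, such that uniformly for $\alpha\ge\s-3\eta$,
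$$
\int_{I^*}|f(\alpha+it)-f_Y(\alpha+it)|^2dt\ll HY^{-\eta}.
$$
\end{lemma}

\begin{proof}
In every case $|b_n|\le d(n)$, the divisor function. For $\alpha\ge1+\eta$ the bound follows from absolute convergence. This settles (i) when $\eta$ is small.

Now let $\s-3\eta\le\alpha\le1+\eta$. By \eqref{mv}, the bound holds for $f_H-f_Y$. It remains to treat $f-f_H$. If $\chi_j$ is nontrivial, put $g=0$. If it is trivial, let $g$ be the principal part of $L_j$ at $1$ in case (ii), and let $g(s)=\log(s/(s-1))$ in case (iii). Put $\alpha_0=1/2$ in case (ii) and $\alpha_0=\theta+\eta$ in case (iii). Then
$$
G(s)=\big(f(s)-g(s)-f_H(s)\big)\exp\big((s-iT)^2/H^2\big)
$$
is holomorphic and rapidly decreasing in the strip $\alpha_0\le\Re s\le1+\eta$. So $\mathcal I(\alpha)=\int_{\mathbb R}|G(\alpha+it)|^2dt$ is logarithmically convex there (cf.\ \cite[\S7.8]{T}). By \eqref{mv},
$$
\mathcal I(1+\eta)\ll1+\sum_{n>H}d(n)^2n^{-1-2\eta}\ll1.
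$$

In case (ii) we use the standard estimate $\int_0^x|L_j(1/2+it)|^2dt\ll x^{1+\eta}$ for $x\ge1$ (see the proof of Lemma 2 in the arXiv version of \cite{GL}). It gives $\mathcal I(1/2)\ll T^{1+\eta}$, and hence
$$
\mathcal I(\alpha)\ll T^{2(1+\eta)(1-\s+4\eta)}.
$$
In case (iii) the Borel--Carath\'eodory theorem gives $f-g\ll\log(|t|+2)$ for $\Re s\ge\alpha_0$. Thus $\mathcal I(\alpha_0)\ll H\log^2T$, and
$$
\mathcal I(\alpha)\ll(H\log^2T)^{(1-\s+4\eta)/(1-\theta)}.
$$
If $\eta$ is small, the lower bound on $H$ makes either expression $O(H^{1-\kappa})$. Since $g(\alpha+it)\ll1/T$ on $I^*$, the lemma follows.
\end{proof}

Let $n_0$ be the least positive value of $Q$, and let $r_0$ be its number of representations. Fix $\s_0\ge\s+1/\eta$ so large that
\begin{equation}\label{right}
|n_0^sE(s)/r_0-1|\le1/2\qquad(\Re s\ge\s_0).
\end{equation}
For integers $0\le n\le H$, let $\mathcal B_n$ be the closed disc with center $\s_0+i(T+n)$ and radius $\s_0-\s+2\eta$. Let $\mathcal R_n$ be the rectangle $\s\le\Re s\le\s_0$, $|\Im s-T-n|\le1$. It lies in the concentric disc of radius $\s_0-\s+\eta$. Put
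$$
M_n=\log\Big(2+\max_{\mathcal B_n}|E|\Big).
$$
We call $n$ \emph{good} if, for all $j$ and all $s\in\mathcal B_n$,
\begin{equation}\label{good}
|R_j(s)|\le\sL\qquad\text{and}\qquad|L_j(s)-e^{R_j(s)}|\le\lambda^{-A}.
\end{equation}

\begin{lemma}\label{goodn}
We have $\sum_nM_n^2\ll H$. If $B$ is large enough in terms of $A$ and $\eta$, then all but $O(H\lambda^{-A})$ values of $n$ are good.
\end{lemma}

\begin{proof}
For $g$ holomorphic on $\Re s\ge\s-3\eta$, $\Im s\in I^*$, the mean value inequality on discs of radius $\eta$ gives
\begin{equation}\label{discs}
\sum_n\max_{\mathcal B_n}|g|^2\ll\sup_{\alpha\ge\s-3\eta}\int_{I^*}|g(\alpha+it)|^2dt.
\end{equation}
By Lemma \ref{meansq} and \eqref{mv}, the right side is $O(H)$ for $g=f$. Since $\log(2+|L_j|)\ll1+|f|$ in every case, the first assertion follows.

Take $g=R_j^k$ with $k=\lfloor\sL\rfloor$. Since $Y^k\le H$, \eqref{mv} and \eqref{moments} bound the right side of \eqref{discs} by $H(Ck)^k$. So the first condition in \eqref{good} fails for at most $H(C/\sL)^k\ll H\lambda^{-A}$ values of $n$.

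Next take $g=f-f_Y$. We get $|f-f_Y|\le\lambda^{-A-2}$ on $\mathcal B_n$ with $O(HY^{-\eta}\lambda^{2A+4})$ exceptions, and this is $O(H\lambda^{-A})$ for large $B$. In cases (i) and (iii) we have $f_Y=R_j$, and we are done because $|e^{R_j}|\le\lambda$.

In case (ii) put $F_j=\sum_{0\le k\le\sL^2}R_j^k/k!$. Where $|R_j|\le\sL$, it differs from $e^{R_j}$ by at most $\lambda^{-A-2}$. It is a Dirichlet polynomial of length at most $H$. Its coefficients are bounded by $d(n)$ because $|a_j(q)|\le2/\nu$, and they agree with those of $L_j$ for $n\le Y$ because $2^{\sL^2}>Y$. By \eqref{mv} and \eqref{discs}, $|F_j-f_Y|\le\lambda^{-A-2}$ on $\mathcal B_n$ with $O(HY^{-\eta}\lambda^{2A+4})$ exceptions. The three approximations together give \eqref{good}.
\end{proof}

\begin{lemma}\label{landau}
The rectangle $\mathcal R_n$ contains $O(M_n)$ zeros of $E$. The total variation of $\arg E$ along any zero-free line segment in $\mathcal R_n$ is $O(M_n)$.
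\end{lemma}

\begin{proof}
By \eqref{right}, $|E|\gg1$ at the center of $\mathcal B_n$. Jensen's inequality and Landau's lemma \cite[Lemmas 6.1 and 6.3]{MV2} show that the concentric disc of radius $\s_0-\s+3\eta/2$ contains $O(M_n)$ zeros $\rho$, and that $E'(s)/E(s)=\sum_\rho(s-\rho)^{-1}+O(M_n)$ on $\mathcal R_n$. Along a segment, each $\arg(s-\rho)$ has total variation at most $\pi$.
\end{proof}

\section{Proof of Theorem \ref{char}}

\subsection{Three lemmas on sums of random translates}

Let $\tau',\tau_1,\dots,\tau_m$ be copies of $\tau$, independent of each other and of $\tau$. Put
$$
S=(S_q)_{q\le Y},\qquad S_q=\sum_{l=1}^mq^{-i\tau_l}.
$$
For $2\le z\le Y$ write $Z=z/\log z$ and $\varpi_q=\min(1,(z/q)^{2\s})$. Since $\s>1/2$, Chebyshev's bounds give
\begin{equation}\label{cheb}
\sum_p\varpi_p\ll Z,\qquad\sum_{\nu(q)\ge2}\nu(q)^2\varpi_q\ll\frac Z{\sqrt z},\qquad\sum_{q\le z}\log\frac{ez}q\ll Z.
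\end{equation}
For a sufficiently large $C_1=C_1(\s)$, let $\mathcal G$ be the set of vectors $(s_q)_{q\le Y}$ with
$$
\sum_{q\le Y}\nu(q)^2\varpi_q|s_q|^2\le C_1mZ.
$$

\begin{lemma}\label{ellipsoid}
If $m=1$, then $S\in\mathcal G$ always. If $m^2\le z$ and $Z\ge K$, then $\P(S\notin\mathcal G)\le e^{-K/2}$.
\end{lemma}

\begin{proof}
The case $m=1$ follows from \eqref{cheb}. In the second case $|S_q|^2\le m^2\le m\sqrt z$, so the terms with $\nu\ge2$ contribute $O(mZ)$. Let $\Sigma=m^{-1}\sum_{p\le Y}\varpi_p|S_p|^2$. Let $\Sigma_*$ be the same expression with each $S_p$ replaced by $S_p^*=\sum_{l\le m}X_l(p)$, where the $X_l$ are independent copies of $X$. By Lemma \ref{match}, $\E\,\Sigma^K=\E\,\Sigma_*^K$.

The $S_p^*$ are independent and satisfy $\E|S_p^*|^{2k}\le k!\,m^k$. Hence
$$
\E\,e^{\Sigma_*/2}\le\prod_p(1-\varpi_p/2)^{-1}\le e^{CZ}
$$
for some $C\ge1$. Put $y=4CZ\ge2K$. Using $x\le e^{x-1}$ and H\"older's inequality, we obtain
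$$
\P(\Sigma>y)\le\E(\Sigma_*/y)^K\le e^{-K}\,\E\,e^{K\Sigma_*/y}\le e^{-K+2CKZ/y}=e^{-K/2}.\qedhere
$$
\end{proof}

\begin{lemma}\label{smallball}
There are absolute constants $\kappa_1,\kappa_2>0$ with the following property. For a set $\mathcal P$ of $n$ primes not exceeding $Y$, put
$$
\varrho=\sup_{|s_p|\le m}\P\Big(\sum_{p\in\mathcal P}|S_p-s_p|^2\le\kappa_1mn\Big).
$$
If $m=1$, then $\varrho\le(64ek/n)^k$ for all integers $1\le k\le K$. If $m\ge4$ and $100m\le n\le mK/32$, then $\varrho\ll e^{-\kappa_2n}$.
\end{lemma}

\begin{proof}
We shall have $\kappa_1\le1/2$. When $m=1$, the event implies $\Re\sum_{p\in\mathcal P}\overline{s_p}p^{-i\tau}\ge n/4$. By Lemmas \ref{model} and \ref{match}, this has probability at most $(4ekn)^k(n/4)^{-2k}$.

For the second assertion, let $g=(g_p)_{p\in\mathcal P}$ be a random vector whose real and imaginary parts are independent centered Gaussians of variance $1/m$. Then
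\begin{equation}\label{gauss}
\E\exp\Big(-\frac1{2m}\sum_{p\in\mathcal P}|S_p-s_p|^2\Big)=\E\exp\Big(i\Re\sum_{p\in\mathcal P}g_p(S_p-s_p)\Big)\le\E|\phi(g)|^m.
\end{equation}
The variables $m|g_p|^2$ are independent and exponential with mean $2$. Each lies in $[1,4]$ with probability $e^{-1/2}-e^{-2}>1/4$. By Chernoff's bound, with probability $1-O(e^{-\kappa n})$ we have $\|g\|^2\le4n/m\le K/8$, and at least $n/4$ primes satisfy $1/m\le|g_p|^2\le1$. For such $g$, Lemma \ref{match} and \eqref{decay} give
$$
|\phi(g)|\le e^{-n/(32m)}+2e^{-K}\le3e^{-n/(32m)}\le e^{-n/(64m)}.
$$
So \eqref{gauss} is $O(e^{-\kappa_1n})$ for some absolute $0<\kappa_1\le1/2$. Markov's inequality gives the result with $\kappa_2=\kappa_1/2$.
\end{proof}

\begin{lemma}\label{key}
Fix $C_2,\kappa_3>0$. Suppose that $v$ is supported on $q\le Y$ and that $|v_q|\le C_2uq^{-\s}$. Let $4\le P\le Y/2$, and let $\mathcal P\subset(P,2P]$ be a set of $n$ primes with $|v_p|\ge\kappa_3uP^{-\s}$. There are constants $C_3,C_4,\kappa_4>0$, depending only on $\s,C_2,\kappa_3$, such that if
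\begin{equation}\label{cond}
C_4mu^2z^{-2\s}Z\le K/8\qquad\text{and}\qquad4C_2muP^{-\s}\le1,
\end{equation}
then
\begin{equation}\label{keybound}
\big|\E\,e^{i\xi_v(\tau+\tau')}\big|^{2m}\le\P(S\notin\mathcal G)+2e^{-K}+e^{C_3Z}\varrho+\exp\big(-\kappa_4u^2P^{-2\s}mn\big).
\end{equation}
\end{lemma}

\begin{proof}
Products of vectors are taken coordinatewise. We first partition $\mathcal G$ into cells. For $s\in\mathcal G$ and $q\le z$, let $\ell_q$ be the Gaussian integer nearest to $\nu(q)(z/q)^\s s_q/\sqrt m$, with a fixed rule for ties. Two vectors belong to the same cell if they have the same $(\ell_q)_{q\le z}$.

Rounding at most doubles the modulus, so $\sum_{q\le z}(q/z)^{2\s}|\ell_q|^2\le4C_1Z$. By \eqref{cheb}, the number of cells is therefore at most
$$
e^{4C_1Z}\prod_{q\le z}\sum_{\ell\in\mathbb Z[i]}e^{-(q/z)^{2\s}|\ell|^2}\le e^{4C_1Z}\prod_{q\le z}9(z/q)^{2\s}\le e^{C_3Z}.
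$$
Let $s$ and $s'$ lie in the same cell. Each $q\le z$ contributes at most $2C_2^2mu^2z^{-2\s}$ to $\|v(s-s')\|^2$. By the definition of $\mathcal G$, the $q>z$ together contribute at most $4C_1C_2^2mu^2z^{-2\s}Z$. Hence, for a suitable $C_4$,
\begin{equation}\label{short}
\|v(s-s')\|^2\le C_4mu^2z^{-2\s}Z\le K/8.
\end{equation}

Regard the complement of $\mathcal G$ as one further cell. Choose $S'$ so that, conditionally on the cell containing $S$, the vectors $S$ and $S'$ are independent and identically distributed. For each real $t$, the Cauchy--Schwarz inequality over the cells gives
$$
\big|\E\,e^{i\xi_v(t+\tau')}\big|^{2m}=\big|\E\,e^{i\xi_{vS}(t)}\big|^2\le\E\,e^{i\xi_{v(S-S')}(t)}.
$$
Now average over $t=\tau$ and apply H\"older's inequality. This yields
\begin{equation}\label{vdc}
\big|\E\,e^{i\xi_v(\tau+\tau')}\big|^{2m}\le\E\,\big|\phi(v(S-S'))\big|.
\end{equation}

Call $S$ and $S'$ \emph{close} if $\sum_{p\in\mathcal P}|S_p-S_p'|^2\le\kappa_1mn$. Given a value of $S$ in a cell of probability $x>0$, the probability that $S'$ is close to it is at most $\varrho/x$. Summing over cells, we see that $S$ and $S'$ lie in $\mathcal G$ and are close with probability at most $e^{C_3Z}\varrho$. On this event, and when $S\notin\mathcal G$, we use $|\phi|\le1$.

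In the remaining case, \eqref{short} allows us to apply Lemma \ref{match}. For $p\in\mathcal P$ we have $\sum_\nu|v_{p^\nu}(S_{p^\nu}-S'_{p^\nu})|\le4C_2muP^{-\s}\le1$, so \eqref{decay} applies as well. Thus
$$
|\phi(v(S-S'))|\le2e^{-K}+\exp\big(-\tfrac18\kappa_1\kappa_3^2u^2P^{-2\s}mn\big).
$$
Inserting these bounds in \eqref{vdc} proves the lemma.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{char}}

Define $v_q$ by \eqref{vq} for $q\le Y$, and put $v_q=0$ otherwise. Since $\E|\tau|\ll\sqrt H$,
\begin{equation}\label{shift}
\widehat\Psi_{T,H}(\w,\w')=\frac1H\int_T^{T+H}\E\,e^{i\xi_v(t+\tau+\tau')}\,dt+O(H^{-1/2}).
\end{equation}
Let $u=|\w|$.

Suppose first that $u\le\lambda^{1/3}$. Then $\|v\|^2\ll\lambda^{2/3}$. Apply Lemma \ref{match} to $(v_qq^{-i(t+\tau')})$ for each value of $t+\tau'$. Since the $X(p)$ are invariant in law under rotation, \eqref{shift} equals $\E\,e^{i\xi_v(X)}+O(e^{-K})$. For large $B$, this expectation differs from $\widehat\Psi(\w,\w')$ by
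$$
\ll\lambda^{1/3}\Big(\sum_{q>Y}q^{-2\s}\log^2q\Big)^{1/2}\ll\lambda^{-A}.
$$

Now suppose that $u>\lambda^{1/3}$. Then $\widehat\Psi(\w,\w')\ll\lambda^{-A}$ by Lemma \ref{density}. Also $|\w'|\log Y=o(u)$. So, by the same lemma, the hypotheses on $v$ in Lemma \ref{key} hold for every large $P\le Y/2$, with fixed $C_2,\kappa_3$ and with $n\asymp P/\log P$. These hypotheses involve only the $|v_q|$, so they also hold for $(v_qq^{-it})$. By \eqref{shift}, it suffices to deduce from them that
\begin{equation}\label{goal}
\E\,e^{i\xi_v(\tau+\tau')}\ll\lambda^{-A}.
\end{equation}

\medskip\noindent{\bf Case 1: $\lambda^{1/3}<u\le b\lambda^\s\sL^{\s-1/2}$.}
Take
$$
m=1,\qquad z=(u^2\sL)^{1/(2\s)},\qquad P=z^{1+1/(2\s)}.
$$
Then $\lambda^{1/(3\s)}\le z\le b^{1/\s}\lambda\sL$. Hence $\log z\asymp\sL$, $P\le Y/2$, and $Z/\sL\ll b^{1/\s}K$. Since $u^2z^{-2\s}=1/\sL$ and $u^2P^{-2\s}=1/(z\sL)$, conditions \eqref{cond} hold when $b$ is small.

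Let $k=\lceil3\s(C_3+1)Z/\log z\rceil$. For small $b$ we have $k\le K$. Also $64ek/n\le z^{-1/(3\s)}$. Lemma \ref{smallball} therefore gives $e^{C_3Z}\varrho\le e^{-Z}$. Finally, $S\in\mathcal G$ always, and $u^2P^{-2\s}n\gg z^{1/(2\s)}\sL^{-2}$. Thus the right side of \eqref{keybound} is $O(\exp(-\lambda^\kappa))$, and \eqref{goal} follows. This completes the proof when $\s\le1$.

\medskip\noindent{\bf Case 2: $\s>1$ and $b\lambda^\s\sL^{\s-1/2}<u\le b\lambda^{2\s-1}\sL^{2-2\s}$.}
Let $\epsilon_1>\epsilon_2>\epsilon_3>0$ be small constants, to be chosen independently of $b$. Take
$$
m=\bigg\lceil\Big(\frac u{\epsilon_3\lambda^\s}\Big)^{1/(\s-1)}\bigg\rceil,\qquad P=\epsilon_1m\lambda,\qquad z=\epsilon_2m\lambda.
$$
Then $m\to\infty$ as $H\to\infty$, uniformly in $u$, and
\begin{equation}\label{msize}
m\le2\Big(\frac b{\epsilon_3}\Big)^{1/(\s-1)}\frac\lambda{\sL^2},\qquad2^{1-\s}\epsilon_3\le\frac{mu}{(m\lambda)^\s}\le\epsilon_3.
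\end{equation}
For large $H$, both $\log P$ and $\log z$ lie in $[\sL,2\sL]$. Hence
$$
n\asymp\epsilon_1mK,\qquad Z\asymp\epsilon_2mK,
$$
with constants independent of $b$ and the $\epsilon_i$. We also have $P\le Y/2$, $m^2\le z$, $Z\ge K$, $m\ge4$ and $n\ge100m$.

Choose $\epsilon_1$ so that $n\le mK/32$. Then choose $\epsilon_2$ so that $C_3Z\le\kappa_2n/2$. By \eqref{msize},
$$
mu^2z^{-2\s}Z=\Big(\frac{mu}{z^\s}\Big)^2\frac Zm\ll\epsilon_3^2\epsilon_2^{1-2\s}K,\qquad muP^{-\s}\le\epsilon_3\epsilon_1^{-\s}.
$$
We can therefore choose $\epsilon_3$ so that \eqref{cond} holds. With these constants fixed,
$$
u^2P^{-2\s}mn=\Big(\frac{mu}{P^\s}\Big)^2\frac nm\gg K.
$$
By Lemmas \ref{ellipsoid} and \ref{smallball}, the right side of \eqref{keybound} is now at most $e^{-\kappa K}$, where $\kappa$ does not depend on $b$. Consequently
$$
\big|\E\,e^{i\xi_v(\tau+\tau')}\big|\le\exp\big(-\kappa K/(2m)\big).
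$$
By \eqref{msize}, $K/m\gg b^{-1/(\s-1)}\sL$. So \eqref{goal} holds once $b$ is small enough, and Theorem \ref{char} is proved.

\section{Proof of Theorem \ref{main}}

Let $\s$ be $\s_1$ or $\s_2$. In either case the assumptions of Section \ref{sec:L} hold. Choose $A$ large in terms of $\s$ and $J$. Then choose $B$ as Lemma \ref{goodn} and Theorem \ref{char} require, and $b\le1$ as in Theorem \ref{char}. Put
$$
\delta=\frac{2J}{bU_\s(H)},\qquad\delta'=2J\lambda^{-1/4}.
$$
For large $H$ we have $\lambda^{-2\s}\le\delta\le\lambda^{-1/2}$, whatever the value of $b$. Thus $\lambda^{-A}$ may be assumed smaller than each of the fixed powers of $\delta$ that occur below.

By Lemmas \ref{goodn} and \ref{landau}, each $\mathcal R_n$ contains $O(\sqrt H)$ zeros. We may therefore assume that $H$ is an integer. Let $N(\s)$ count the zeros with $\beta>\s$ and $T\le\gamma\le T+H$. Choose $\s'\in(\s,\s+1/H)$ so that there is no zero with $\s<\beta\le\s'$ and $T-1\le\gamma\le T+H+1$. Apply the argument principle between the lines $\Re s=\s'$ and $\Re s=\s_0$, moving the horizontal sides slightly if they meet zeros. By \eqref{right} and Lemma \ref{landau},
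$$
2\pi N(\s)=-H\log n_0-\int_T^{T+H}\Re\frac{E'}E(\s'+it)\,dt+O(\sqrt H).
$$
Let $\mathcal A$ be the union of the intervals $[T+n,T+n+1]$ with $n<H$ good. By Lemmas \ref{goodn} and \ref{landau} and the Cauchy--Schwarz inequality, the other intervals contribute $O(H\lambda^{-A/2})$ to the integral.

For $\x=(\z,\z')\in\C^{2J}$ define
$$
W=\sum_{j\le J}|e^{z_j}|,\qquad F=\frac1W\sum_{j\le J}c_je^{z_j},\qquad F_1=\frac1W\sum_{j\le J}c_je^{z_j}z_j'.
$$
The functions $e^{z_j}/W$ are bounded, and so are their partial derivatives of any fixed order in the real coordinates. We write $W(t),F(t),F_1(t)$ for the values at $\x(t)=(\R(\s+it),\R'(\s+it))$.

Let $t\in\mathcal A$. By \eqref{good} and Cauchy's estimates, $\R'$ and $\R''$ are $O(\sL)$ at $\s+it$, and $W(t)\ge1/\lambda$. The same estimates, together with \eqref{decomp} and $\s'-\s<1/H$, give
\begin{equation}\label{approx}
\frac{E(\s'+it)}{W(t)}=F(t)+O(\delta^4),\qquad\frac{E'(\s'+it)}{W(t)}=F_1(t)+O(\delta^4),\qquad\frac{E''(\s'+it)}{W(t)}\ll\sL^2.
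\end{equation}
Fix a smooth $\psi:\C\to[0,1]$ with $\psi(\zeta)=0$ for $|\zeta|\le1/2$ and $\psi(\zeta)=1$ for $|\zeta|\ge1$. Then
\begin{equation}\label{split}
2\pi N(\s)=-H\log n_0-I_1-I_2+O(H\delta),
\end{equation}
where
$$
I_1=\int_{\mathcal A}\psi\Big(\frac{F(t)}\delta\Big)\Re\frac{E'}E(\s'+it)\,dt,\qquad
I_2=\int_{\mathcal A}\Big(1-\psi\Big(\frac{F(t)}\delta\Big)\Big)\Re\frac{E'}E(\s'+it)\,dt.
$$

Both integrals are estimated by means of the next lemma. Let $\y,\y'\in\C^J$ be random vectors whose $4J$ real coordinates are independent with density $\omega$. For a function $g$ on $\C^{2J}$, put
$$
\widetilde g(\x)=\E\,g(\z+\delta\y,\z'+\delta'\y').
$$

\begin{lemma}\label{transfer}
If $g$ is measurable and $g(\x)\ll1+|\x|$, then
\begin{equation}\label{smooth}
\int\widetilde g\,d\Psi_{T,H}=\int\widetilde g\,d\Psi+O(\delta^3).
\end{equation}
For $\mu=\Psi$ and $r>0$, and also for $\mu=\Psi_{T,H}$ and $r\ge\delta$, we have
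\begin{equation}\label{small1}
\int_{|F|\le r}(1+|\z'|)\,d\mu\ll r^2.
\end{equation}
Moreover,
\begin{equation}\label{small2}
\Psi_{T,H}\big(|F|\le2\delta,\ |F_1|\le2/\sL,\ |\z'|\le\sL^2\big)\ll\delta^2\sL^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\widetilde\mu$ be the convolution of $\mu$ with the law of $(\delta\y,\delta'\y')$, so that $\int\widetilde g\,d\mu=\int g\,d\widetilde\mu$. The Fourier transform of $\widetilde\mu$ is supported in the range of Theorem \ref{char}. Hence the densities of $\widetilde\Psi_{T,H}$ and $\widetilde\Psi$ differ by $O(\delta^{-4J}\lambda^{-A})$ everywhere. Both measures have bounded second moments, by \eqref{mv} and \eqref{moments}. Splitting at $|\x|=M$, we see that the error in \eqref{smooth} is $O(M^{4J+1}\delta^{-4J}\lambda^{-A}+1/M)$. Take $M=\delta^{-3}$.

Next consider a unit cube in $\C^{2J}$, and choose $j$ for which $\Re z_j$ is largest at its center. Then $W\asymp|e^{z_j}|$ on the cube, and $e^{z_j}$ is an injective function of $z_j$ there. Since $c_j\ne0$, when the other coordinates are fixed the condition $|F|\le r$ confines $z_j$ to a set of area $O(r^2)$. Likewise $|F_1|\le r_1$ confines $z_j'$ to a set of area $O(r_1^2)$. So within the cube the set $\{|F|\le r\}$ has volume $O(r^2)$, and $\{|F|\le r,\ |F_1|\le r_1\}$ has volume $O(r^2r_1^2)$.

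By Lemma \ref{density}, the densities of $\Psi$ and $\widetilde\Psi$ decay faster than any power, uniformly in $H$. Summing over cubes proves \eqref{small1} for these two measures and all $r>0$. It also gives $\widetilde\Psi(|F|\le r,\ |F_1|\le r_1)\ll r^2r_1^2$.

With probability at least $1/2$ we have $|\y|,|\y'|\le C$. The translation by $(\delta\y,\delta'\y')$ then changes $F$ by $O(\delta)$ and $F_1$ by $O(\delta'+\delta|\z'|)$. Hence, for $r\ge\delta$,
$$
(1+|\z'|)\mathbf 1_{|F|\le r}\ll\widetilde g,\qquad\text{where }g=(1+|\z'|)\mathbf 1_{|F|\le Cr}.
$$
Similarly, the indicator of the set in \eqref{small2} is at most $2\widetilde g$, where $g$ is the indicator of $\{|F|\le C\delta,\ |F_1|\le3/\sL\}$. The bounds for $\Psi_{T,H}$ now follow from \eqref{smooth}.
\end{proof}

\subsection{The first integral in \eqref{split}}

Let $G=\psi(F/\delta)\Re(F_1/F)$, so that $G\ll|\z'|/\delta$. By \eqref{approx}, the integrand of $I_1$ is $G(\x(t))+O(\sL\delta^2)$. By the Cauchy--Schwarz inequality, the integral of $G(\x(t))$ over $[T,T+H]\setminus\mathcal A$ is $O(H\delta^{-1}\lambda^{-A/2})$. Thus
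$$
I_1=H\int G\,d\Psi_{T,H}+O(H\delta).
$$

Since $G$ is real-linear in $\z'$ and $\E\,\y'=0$, we have $\widetilde G(\x)=\E\,G(\z+\delta\y,\z')$. The second derivatives of $G$ with respect to $\z$ are $O(|\z'|(|F|+\delta)^{-3})$. At every point $\z^*$ of the segment from $\z$ to $\z+\delta\y$,
$$
|F(\z)|+\delta\ll(1+|\y|)(|F(\z^*)|+\delta).
$$
The vector $\y$ has mean zero and finite moments, so Taylor's theorem gives
$$
\widetilde G-G\ll\frac{\delta^2|\z'|}{(|F|+\delta)^3}.
$$
By \eqref{small1} and a dyadic decomposition, the integral of this against $\Psi_{T,H}$ or $\Psi$ is $\ll\delta^2\sum_{k\ge0}(2^k\delta)^{-1}\ll\delta$. Applying \eqref{smooth} to $\delta G$, we conclude that $\int G\,d\Psi_{T,H}=\int G\,d\Psi+O(\delta)$.

Finally, \eqref{small1} gives $\int_{|F|\le\delta}|F_1/F|\,d\Psi\ll\sum_{k\ge0}2^{-k}\delta\ll\delta$. Hence
$$
\mathcal M(\s)=\int\Re(F_1/F)\,d\Psi
$$
converges absolutely. It depends only on $\s$ and $Q$, and
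\begin{equation}\label{I1}
I_1=H\mathcal M(\s)+O(H\delta).
\end{equation}

\subsection{The second integral in \eqref{split}}

Divide each of the unit intervals forming $\mathcal A$ into $\lceil\sL^4\rceil$ equal closed subintervals $I$. On each of them $W(t)$ varies by a factor $1+o(1)$, and
$$
\frac{dF}{dt}\ll|\R'(\s+it)|\ll\sL,\qquad\frac{dF_1}{dt}\ll\sL^2.
$$
Only those $I$ that contain a point $t^*$ with $|F(t^*)|\le\delta$ contribute to $I_2$. We call these \emph{singular}, and fix such a point in each. On a singular interval, either $|F|\le2\delta$ throughout, or $|F|$ passes from $\delta$ to $2\delta$. As $|I|\ge\delta$, in both cases
\begin{equation}\label{cross}
\int_{\{t\in I:\ |F(t)|\le2\delta\}}\big(1+|\R'(\s+it)|\big)\,dt\gg\delta.
\end{equation}
By \eqref{small1}, there are therefore $O(H\delta)$ singular intervals.

\medskip\noindent{\bf Case 1: $|F_1(t^*)|\le1/\sL$.}
Then $|F_1|\le2/\sL$ on $I$. By \eqref{cross}, $\x(t)$ belongs to the set in \eqref{small2} for $t$ in a subset of $I$ of measure $\gg\delta/\sL$. So there are $O(H\delta/\sL)$ such intervals. Each contributes $O(\sL)$ by Lemma \ref{landau}, since $M_n\ll\sL$ for good $n$. Their total contribution is $O(H\delta)$.

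\medskip\noindent{\bf Case 2: $|F_1(t^*)|>1/\sL$.}
Put $\mathcal E(t)=E(\s'+it)$ and $V=|\mathcal E'(t^*)|$. By \eqref{approx}, $V\gg W(t^*)/\sL$ and $\mathcal E''\ll\sL^3V$ on $I$. Thus $|\mathcal E'(t)-\mathcal E'(t^*)|\le V/2$ on $I$.

Let $|\mathcal E|$ attain its minimum $\Delta>0$ on $I$ at $t_0$. Then $2|\mathcal E(t)|\ge|\mathcal E(t)-\mathcal E(t_0)|\ge V|t-t_0|/2$, so
$$
|\mathcal E(t)|\gg\Delta+V|t-t_0|.
$$
By Taylor's theorem, $\mathcal E(t)=\mathcal E(t_0)+(t-t_0)\mathcal E'(t)+O(\sL^3V|t-t_0|^2)$. Hence
$$
\Im\big(\mathcal E'(t)\overline{\mathcal E(t)}\big)\ll V\Delta+\sL^3V^2|t-t_0|^2.
$$
It follows that
$$
\Big|\Re\frac{E'}E(\s'+it)\Big|=\Big|\Im\frac{\mathcal E'(t)}{\mathcal E(t)}\Big|\ll\frac{V\Delta}{(\Delta+V|t-t_0|)^2}+\sL^3.
$$
The integral of this over $I$ is $O(1)$, so these intervals also contribute $O(H\delta)$ in total.

\medskip
Together the two cases give
\begin{equation}\label{I2}
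I_2\ll H\delta.
\end{equation}

\subsection{Completion of the proof of Theorem \ref{main}}

By \eqref{split}, \eqref{I1} and \eqref{I2},
$$
N(\s)=-\frac H{2\pi}\big(\log n_0+\mathcal M(\s)\big)+O\Big(\frac H{U_\s(H)}\Big)
$$
for $\s=\s_1$ and $\s=\s_2$. Since $U_{\s_2}(H)\gg U_{\s_1}(H)$, subtraction gives
$$
N_E(\s_1,\s_2;T,H)=\frac{\mathcal M(\s_2)-\mathcal M(\s_1)}{2\pi}\,H+O\Big(\frac H{U_{\s_1}(H)}\Big).
$$
Taking $H=T$ shows that the coefficient of $H$ is the constant $c$ of Theorem A. This proves Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{BJ} V. Borchsenius and B. Jessen, \emph{Mean motions and values of the Riemann zeta function}, Acta Math. {\bf80} (1948), 97--166.

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the zeros of certain Dirichlet series, I, II}, J. London Math. Soc. {\bf11} (1936), 181--185, 307--312.

\bibitem{GL} S. Gonek and Y. Lee, \emph{Zero-density estimates for Epstein zeta functions}, Q. J. Math. {\bf68} (2017), 301--344; arXiv:1511.06824.

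\bibitem{K} S. V. Konyagin, \emph{Estimates for Gaussian sums and Waring's problem modulo a prime}, Trudy Mat. Inst. Steklov. {\bf198} (1992), 111--124.

\bibitem{La} Y. Lamzouri, \emph{Zeros of the Epstein zeta function to the right of the critical line}, Math. Proc. Cambridge Philos. Soc. {\bf171} (2021), 265--276; arXiv:1907.06387.

\bibitem{LLR} Y. Lamzouri, S. Lester and M. Radziwi\l\l, \emph{Discrepancy bounds for the distribution of the Riemann zeta-function and applications}, J. Anal. Math. {\bf139} (2019), 453--494.

\bibitem{Le1} Y. Lee, \emph{On the zeros of Epstein zeta functions}, Forum Math. {\bf26} (2014), 1807--1836; arXiv:1204.6297.

\bibitem{Le2} Y. Lee, \emph{Zero-density estimates for Epstein zeta functions of class numbers $2$ or $3$}, J. Korean Math. Soc. {\bf54} (2017), 479--491.

\bibitem{Li} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, preprint, arXiv:2610.26835.

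\bibitem{MV1} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) {\bf8} (1974), 73--82.

\bibitem{MV2} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I. Classical Theory}, Cambridge University Press, 2007.

\bibitem{O} OpenAI, \emph{The Quasi-Riemann Hypothesis: A Zero-Free Half-Plane $\Re s>7/8$}, preprint, 2026, github.com/openai/math.

\bibitem{T} E. C. Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{V} S. M. Voronin, \emph{The zeros of zeta-functions of quadratic forms}, Trudy Mat. Inst. Steklov. {\bf142} (1976), 135--147.

\end{thebibliography}

\end{document}
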